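\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{Nott}[thm]{Notation}

\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\ueps}{u^{\varepsilon}}
\newcommand{\veps}{v^{\varepsilon}}
\newcommand{\eeps}{e^{\varepsilon}}
\newcommand{\Deps}{D^{\varepsilon}}

\begin{document}

\title[A short proof of the nonmonotone fast reaction limit]{A short proof of the fast reaction limit with nonmonotone reaction function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perthame and Skrzeczkowski proved that, in a reaction-diffusion system with a fast nonmonotone reaction, the diffusing component converges strongly while the other one oscillates between at most three values. We give a short proof of this theorem in its full generality. By linear algebra in $\R^3$, the nondegeneracy condition provides an energy which equals $0$ when the reaction function lies below a prescribed interval and $1$ when it lies above. Such energies control the time translations of the diffusing component directly. Neither kinetic functions nor compensated compactness are needed, and Young measures serve only to express the conclusion.
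\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%---------------------------
\section{Introduction}
%---------------------------

\noindent On a bounded domain $\Omega\subset\R^d$ with smooth boundary, we study the limit $\varepsilon\to0$ in the system
\begin{align}
\partial_t \ueps &= \frac{\veps-F(\ueps)}{\varepsilon}, \label{system_1}\\
\partial_t \veps &= \Delta\veps+\frac{F(\ueps)-\veps}{\varepsilon}, \label{system_2}
\end{align}
with the homogeneous Neumann condition for $\veps$. The reaction function $F$ increases, then decreases, then increases again, so it has three inverse branches $S_1$, $S_2$, $S_3$.

\begin{Ass}[Initial data]\label{ass:ID}
The initial values $u_0$, $v_0$ are nonnegative, belong to $C^{2+\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$, and have zero normal derivative on $\partial\Omega$.
\end{Ass}

\noindent For monotone reactions, limits of this kind are well understood \cite{BH}. Without monotonicity the problem is tied to backward parabolicity and Turing instability \cite{MPS}, and $\ueps$ may oscillate. Nevertheless, under a nondegeneracy condition on $F$, Perthame and Skrzeczkowski \cite{PS} proved that along a subsequence
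\begin{equation}\label{eq:result}
\veps,\ F(\ueps)\to v \quad\mbox{in } L^2, \qquad\qquad \ueps\wstar\sum_{i=1}^3\lambda_i\,S_i(v)\quad\mbox{in } L^\infty,
\end{equation}
with weights $\lambda_i(t,x)\geq0$ of sum $1$. The basic energy estimate bounds $\nabla\veps$ and forces $\veps-F(\ueps)\to0$. The difficulty is to exclude oscillations of $\veps$ in time.\\

\noindent The proofs known to us follow the plan of Plotnikov \cite{Pl}, who treated a regularized forward-backward diffusion equation. Compensated compactness, applied to a family of energies, gives an identity for the Young measure. This identity is then solved, with separate cases according to the support of the measure, and nondegeneracy enters at the last step. In \cite{PS} this is done with kinetic functions. A shorter version, the closest work to ours, is due to Skrzeczkowski \cite{Sk}. It splits the Young measure over the three branches and derives pointwise identities for the Radon--Nikodym densities. Nondegeneracy conditions of this type go back to Andrews and Ball \cite{AB}, and they were combined with families of energies in the study of long time behaviour \cite{AB,NCP}.\\

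\noindent Our strategy is to use nondegeneracy at the first step, and in its dual form. The condition says that $(1,1,1)$ is orthogonal to every linear relation between three functions. Hence $(1,1,1)$ lies in the range of a certain linear map, and a preimage yields an energy with the same increment along all three branches of $F$ over a given interval $(a,b)$. This energy is $0$ where $F\leq a$ and $1$ where $F\geq b$, whatever the branch. Therefore, up to a small error, $\veps$ cannot cross $(a,b)$ unless the energy changes by $1$, and the energy equality limits such changes. To make this last point precise we use a classical device of Alt and Luckhaus \cite{AL}, see also Kruzhkov \cite{Kr}: the equation is integrated between two times and tested with a function of the solution at these two times.\\

\noindent The results are stated in Section \ref{sect:results} and the basic estimates are proved in Section \ref{sect:apriori}. Section \ref{sect:step} contains the new argument, and \eqref{eq:result} is deduced in Section \ref{sect:proof}. Section \ref{sect:remarks} contains comments which are not part of the proof. We take for granted only local solvability of the system, the Rellich theorem and the existence of Young measures.\\

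\noindent To our knowledge, the following points are new.
\begin{itemize}
\item Nondegeneracy is turned into the existence of step energies (Lemma \ref{lem:step}). This replaces the derivation and the analysis of identities for the Young measure.
\item Compactness in time comes from an estimate valid for each $\varepsilon>0$ (Theorem \ref{thm:time}). This replaces compensated compactness.
\item The inverses $S_i$ are never differentiated, so $F'$ may vanish inside a branch.
\end{itemize}

%---------------------------
\section{Assumptions and the main results}\label{sect:results}
%---------------------------

\noindent Solutions are nonnegative, so only the values of $F$ on $[0,\infty)$ matter.

\begin{Nott}
We denote by $0<\alpha_+<\beta_-$ the turning points of $F$, and we put $f_+=F(\alpha_+)$, $f_-=F(\beta_-)$. The inverse branches of $F$ are
$$
S_1:[0,f_+]\to[0,\alpha_+],\qquad S_2:[f_-,f_+]\to[\alpha_+,\beta_-],\qquad S_3:[f_-,\infty)\to[\beta_-,\infty),
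$$
continued by constants outside these intervals. We write $Q_T=(0,T)\times\Omega$ and $(y)_+=\max(y,0)$.
\end{Nott}

\begin{Ass}[Reaction function $F$]\label{ass:F}
The following conditions hold.
\begin{enumerate}
\item Regularity and sign: $F\in C^1([0,\infty))$, $F\geq0$ and $F(0)=0$.
\item Shape: $F$ is strictly increasing on $[0,\alpha_+]$ and on $[\beta_-,\infty)$, strictly decreasing on $[\alpha_+,\beta_-]$, and $F(u)\to\infty$ as $u\to\infty$.
\item\label{ass:nondeg} Nondegeneracy: if $c\in\R^3$ and $\sum_{i=1}^3c_i\,(S_i(r)+r)$ is constant on a nonempty open subinterval of $(f_-,f_+)$, then $c_1+c_2+c_3=0$.
\end{enumerate}
\end{Ass}

\noindent In \cite{PS}, nondegeneracy is the requirement that $\sum_i c_i\,(S_i'+1)=0$ on a subinterval implies $\sum_ic_i=0$. Since a constant has zero derivative, that requirement implies \eqref{ass:nondeg}. Assumptions \ref{ass:ID} and \ref{ass:F} are in force from now on.\\

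\noindent We recall the existence theorem for Young measures \cite{Ev}. If functions $\ueps$ on $Q_T$ take values in a compact interval $J$, then there are a subsequence and a measurable family of probability measures $\mu_{t,x}$ on $J$ such that $g(\ueps)\wstar\int g\diff\mu_{t,x}$ in $L^\infty(Q_T)$ for all $g\in C(J)$. The next statement is \cite[Theorem 2.3]{PS}.

\begin{thm}[Limits of $\ueps$ and $\veps$]\label{thm:main}
Let $T>0$ and let $(\ueps,\veps)$ solve \eqref{system_1}--\eqref{system_2}. Every sequence $\varepsilon\to0$ has a subsequence along which $\veps\to v$ and $F(\ueps)\to v$ strongly in $L^2(Q_T)$, $\ueps\wstar u$ in $L^\infty(Q_T)$, and $\ueps$ generates the Young measure
\begin{equation}\label{eq:YM}
\mu_{t,x}=\sum_{i=1}^3\lambda_i(t,x)\,\delta_{S_i(v(t,x))},\qquad \lambda_i\geq0,\qquad \sum_{i=1}^3\lambda_i=1.
\end{equation}
\end{thm}

\noindent We deduce it in Section \ref{sect:proof} from the following estimate, proved in Section \ref{sect:step}.

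\begin{thm}[Time translations]\label{thm:time}
Let $T>0$. For every $\delta>0$ there is a constant $C_\delta$ such that, for all $\varepsilon,h>0$,
$$
\int_{Q_T}|\veps(t+h,x)-\veps(t,x)|\diff x\diff t\leq\delta\,|Q_T|+C_\delta\,\big(h+\sqrt\varepsilon\big).
$$
\end{thm}

\noindent Everything rests on the energy equality of \cite{PS}. For a smooth function $\phi:\R\to\R$, let
\begin{equation}\label{eq:def_energy}
\Psi(u)=\int_0^u\phi(F(\tau))\diff\tau,\qquad \Phi(v)=\int_0^v\phi(\tau)\diff\tau,\qquad \eeps=\Psi(\ueps)+\Phi(\veps).
\end{equation}
Inserting \eqref{system_1}--\eqref{system_2} into $\partial_t\eeps=\phi(F(\ueps))\,\partial_t\ueps+\phi(\veps)\,\partial_t\veps$ gives
\begin{equation}\label{eq:energy}
\partial_t\eeps=\DIV\big(\phi(\veps)\nabla\veps\big)-\phi'(\veps)|\nabla\veps|^2-\frac{\big(\veps-F(\ueps)\big)\big(\phi(\veps)-\phi(F(\ueps))\big)}{\varepsilon}.
\end{equation}

%---------------------------
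\section{A priori estimates}\label{sect:apriori}
%---------------------------

\noindent The bounds of this section, and the way they follow from \eqref{eq:energy}, are those of \cite[Section 3]{PS}. We include the proof to keep the paper self-contained.

\begin{lem}[Uniform bounds]\label{lem:apriori}
System \eqref{system_1}--\eqref{system_2} has a unique global classical solution. There are constants $M$ and $K$, independent of $\varepsilon$, such that
\begin{equation}\label{eq:Linfty}
0\leq\veps\leq M,\qquad 0\leq F(\ueps)\leq M,\qquad 0\leq\ueps\leq S_3(M),
\end{equation}
\begin{equation}\label{eq:dissipation}
\int_0^\infty\Deps(t)\diff t\leq K,\qquad\mbox{where}\quad \Deps(t):=\int_\Omega\Big(|\nabla\veps|^2+\frac{|\veps-F(\ueps)|^2}{\varepsilon}\Big)\diff x.
\end{equation}
\end{lem}

\begin{proof}
Put $F(u)=u$ for $u<0$. The reaction terms are locally Lipschitz, so by the standard local theory \cite{Ro} there is a unique maximal classical solution, and it is global if it stays bounded. By \eqref{eq:energy} and the boundary condition, $\int_\Omega\eeps\diff x$ is nonincreasing in time whenever $\phi$ is nondecreasing.

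Let $M=\max(f_+,\|v_0\|_\infty,\|F(u_0)\|_\infty)$, so that $F^{-1}([0,M])=[0,S_3(M)]$. Take a nondecreasing $\phi$ whose zero set is $[0,M]$. Then $\Psi(u)+\Phi(v)\geq0$, with equality exactly on $[0,S_3(M)]\times[0,M]$. As $\eeps$ vanishes at $t=0$, it vanishes at all times. This gives \eqref{eq:Linfty} and global existence. Finally, for $\phi(r)=r$ we have $\eeps\geq0$ and $\frac{\diff}{\diff t}\int_\Omega\eeps\diff x=-\Deps$, which gives \eqref{eq:dissipation}.
\end{proof}

%---------------------------
\section{Step energies and time translations}\label{sect:step}
%---------------------------

\subsection{An energy which does not see the branches}

We call an interval $[a,b]$ \emph{admissible} if $0<a<b$ and it contains neither $f_-$ nor $f_+$.

\begin{lem}[Step energy]\label{lem:step}
For every admissible $[a,b]$ there is $\phi\in C_c^\infty(a,b)$ such that the function $E(u):=\Psi(u)+\Phi(F(u))$, $u\geq0$, satisfies
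\begin{equation}\label{eq:step}
E(u)=0\quad\mbox{if } F(u)\leq a,\qquad\qquad E(u)=1\quad\mbox{if } F(u)\geq b.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi\in C_c^\infty(a,b)$. For each branch $S_i$ which inverts $F$ over $[a,b]$, consider the increment $L_i(\phi):=E(S_i(b))-E(S_i(a))$. Integrating by parts and then substituting $r=F(\tau)$, we find
\begin{equation}\label{eq:Li}
L_i(\phi)=\int_{S_i(a)}^{S_i(b)}\phi(F(\tau))\,\big(1+F'(\tau)\big)\diff\tau=-\int_a^b\phi'(r)\,\big(S_i(r)+r\big)\diff r.
\end{equation}

Suppose that $[a,b]\subset(f_-,f_+)$, so there are three such branches. Let $c\in\R^3$ be orthogonal to the range of the linear map $(L_1,L_2,L_3):C_c^\infty(a,b)\to\R^3$. By \eqref{eq:Li}, the continuous function $\sum_ic_i\,(S_i(r)+r)$ has zero distributional derivative on $(a,b)$, so it is constant there. By nondegeneracy, $c$ is orthogonal to $(1,1,1)$. Hence $(1,1,1)$ belongs to the range, and we can choose $\phi$ with
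$$
L_1(\phi)=L_2(\phi)=L_3(\phi)=1.
$$
Now $E(0)=0$, and $E'=0$ wherever $F\notin(a,b)$. Therefore $E$ equals $0$, $1$, $0$, $1$, in this order, on
$$
[0,S_1(a)],\qquad [S_1(b),S_2(b)],\qquad [S_2(a),S_3(a)],\qquad [S_3(b),\infty).
$$
The first and third intervals form $\{F\leq a\}$, and the other two form $\{F\geq b\}$.

Otherwise there is a single branch $S_i$, and it is increasing. Then $L_i(\phi)>0$ for any nonzero $\phi\geq0$, and the normalization $L_i(\phi)=1$ gives \eqref{eq:step}.
\end{proof}

\subsection{The estimate in time}

\begin{proof}[Proof of Theorem \ref{thm:time}]
We omit the superscript $\varepsilon$ and write $\rho=|v-F(u)|$. Constants $C$ do not depend on $\varepsilon$, $h$ or the times considered.\\

\noindent\underline{Step 1: crossing one interval.} Fix an admissible $[a,b]$, and let $e$ be the energy \eqref{eq:def_energy} with $\phi$ from Lemma \ref{lem:step}. Then
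\begin{equation}\label{eq:almost_step}
(a-v)_+\,|e|\leq C\rho,\qquad\qquad (v-b)_+\,|1-e|\leq C\rho.
\end{equation}
Indeed, the left-hand sides are Lipschitz functions of $(u,v)\in[0,S_3(M)]\times[0,M]$, and by \eqref{eq:step} they vanish when $v=F(u)$.

Given two times $t_1,t_2\geq0$, in either order, consider the function of $x$
$$
\zeta=\big(a-v(t_1)\big)_+\,\big(v(t_2)-b\big)_+.
$$
It satisfies $0\leq\zeta\leq C$ and $\|\nabla\zeta\|_{L^2(\Omega)}^2\leq C\,(D(t_1)+D(t_2))$. We multiply \eqref{eq:energy} at time $\tau$ by $\zeta$ and integrate by parts. Since $\phi$ and $\phi'$ are bounded,
\begin{align*}
\Big|\int_\Omega\partial_te(\tau)\,\zeta\diff x\Big|&\leq C\,\|\nabla v(\tau)\|_{L^2(\Omega)}\|\nabla\zeta\|_{L^2(\Omega)}+C\,D(\tau)\\
&\leq C\,\big(D(\tau)+D(t_1)+D(t_2)\big).
\end{align*}
On the other hand, \eqref{eq:almost_step} gives
$$
\zeta-\big(e(t_2)-e(t_1)\big)\,\zeta=e(t_1)\,\zeta+\big(1-e(t_2)\big)\,\zeta\leq C\,\big(\rho(t_1)+\rho(t_2)\big).
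$$
For $\{t_1,t_2\}=\{t,t+h\}$, the last two inequalities yield
$$
\int_\Omega\zeta\diff x\leq C\int_t^{t+h}\big(D(\tau)+D(t)+D(t+h)\big)\diff\tau+C\int_\Omega\big(\rho(t)+\rho(t+h)\big)\diff x.
$$
We integrate over $t\in(0,T)$ and use \eqref{eq:dissipation}. The first integral on the right contributes at most $3Kh$, and the second at most $2(K|Q_T|\,\varepsilon)^{1/2}$. Adding the two orders of $t_1$, $t_2$, we obtain
\begin{equation}\label{eq:crossing}
\int_{Q_T}G_{a,b}\big(v(t,x),v(t+h,x)\big)\diff x\diff t\leq C\,\big(h+\sqrt\varepsilon\big),
\end{equation}
where $G_{a,b}(y,z):=(a-y)_+(z-b)_++(a-z)_+(y-b)_+$.\\

\noindent\underline{Step 2: finitely many intervals suffice.} Strictly between any two distinct numbers $y,z\geq0$ there is an admissible interval $[a,b]$, and then $G_{a,b}(y,z)>0$. Thus finitely many open sets $\{G_{a_j,b_j}>0\}$ cover the compact set $\{(y,z)\in[0,M]^2:|y-z|\geq\delta\}$, and $\sum_jG_{a_j,b_j}$ has a positive lower bound on it. Hence, for some constant $A_\delta$,
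$$
|y-z|\leq\delta+A_\delta\sum_jG_{a_j,b_j}(y,z)\qquad\mbox{for all } y,z\in[0,M].
$$
We take $y=v(t,x)$, $z=v(t+h,x)$, integrate over $Q_T$ and apply \eqref{eq:crossing} to each term.
\end{proof}

%---------------------------
\section{Proof of strong convergence and of the Young measure representation}\label{sect:proof}
%---------------------------

\noindent What remains is routine. We average in time, as in the proof of Simon's compactness criterion \cite{Si}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\veps_h(t,x)=\frac1h\int_0^h\veps(t+s,x)\diff s$. By Lemma \ref{lem:apriori},
$$
|\veps_h|\leq M,\qquad |\partial_t\veps_h|\leq M/h,\qquad \|\nabla\veps_h\|_{L^2(Q_T)}^2\leq K.
$$
By the Rellich theorem and a diagonal argument, there is a subsequence $\varepsilon\to0$ along which $\veps_h$ converges in $L^1(Q_T)$ for each $h=1,\frac12,\frac13,\dots$ Theorem \ref{thm:time} gives $\|\veps_h-\veps\|_{L^1(Q_T)}\leq\delta|Q_T|+C_\delta(h+\sqrt\varepsilon)$, so along this subsequence
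$$
\limsup_{\varepsilon,\varepsilon'\to0}\|\veps-v^{\varepsilon'}\|_{L^1(Q_T)}\leq2\,\delta\,|Q_T|+2\,C_\delta\,h.
$$
Letting $h\to0$ and then $\delta\to0$, we see that $\veps$ is a Cauchy sequence in $L^1(Q_T)$. Being uniformly bounded, it converges to some $v$ in $L^2(Q_T)$. By \eqref{eq:dissipation}, so does $F(\ueps)$.

After a further extraction, $\ueps$ generates a Young measure $\mu_{t,x}$ on $[0,S_3(M)]$, and in particular it has a weak$^*$ limit $u$. Since $F(\ueps)\to v$ and $F(\ueps)^2\to v^2$ in $L^1(Q_T)$,
$$
\int\big(F(\xi)-v(t,x)\big)^2\diff\mu_{t,x}(\xi)=v^2-2v^2+v^2=0\qquad\mbox{a.e. in } Q_T.
$$
So $\mu_{t,x}$ is carried by the roots of $F(\xi)=v(t,x)$. The only possible roots in $[0,\alpha_+]$, $(\alpha_+,\beta_-)$ and $[\beta_-,\infty)$ are $S_1(v(t,x))$, $S_2(v(t,x))$ and $S_3(v(t,x))$ respectively. Thus \eqref{eq:YM} holds, with $\lambda_i(t,x)$ equal to the mass that $\mu_{t,x}$ gives to the $i$-th of these intervals.
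\end{proof}

%---------------------------
\section{Concluding remarks}\label{sect:remarks}
%---------------------------

\subsection{Connection with the earlier proofs}

Lemma \ref{lem:step} also shortens the argument for a reader who prefers compensated compactness. Denote weak$^*$ limits by a bar. The starting point of the analysis in \cite{PS,Sk} is the identity $\overline{e\,g(v)}=\overline{e}\;\overline{g(v)}$, which extends from smooth to continuous $g$ by uniform approximation. For a step energy, it turns \eqref{eq:almost_step} into
$$
\overline e\;\overline{(a-v)_+}=0,\qquad\qquad (1-\overline e)\;\overline{(v-b)_+}=0.
$$
At almost every point, the Young measure of $\veps$ therefore vanishes on $[0,a)$ or on $(b,\infty)$. This holds for all admissible intervals with rational endpoints, so the measure is a Dirac mass.\\

\noindent The kinetic equation of \cite[Theorem 2.4]{PS} was not needed above. It can be recovered afterwards by the computation made there. The last two terms of \eqref{eq:energy} equal $-\int\phi'(\xi)\,n^\varepsilon(t,x,\diff\xi)$, where
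$$
n^\varepsilon=|\nabla\veps|^2\,\delta_{\veps}+\frac{|\veps-F(\ueps)|^2}{\varepsilon}\int_0^1\delta_{s\veps+(1-s)F(\ueps)}\diff s
$$
is a nonnegative measure on $Q_T\times[0,M]$ of mass at most $K$. If $n$ is a weak$^*$ limit point of $n^\varepsilon$, then Theorem \ref{thm:main} gives, in the sense of distributions,
$$
\partial_t\Big[\sum_{i=1}^3\lambda_i\,\Psi(S_i(v))+\Phi(v)\Big]-\Delta\Phi(v)=-\int\phi'(\xi)\,n(t,x,\diff\xi).
$$
This is the kinetic equation tested with $\phi(\xi)$.

\subsection{The nondegeneracy condition}

Condition \eqref{ass:nondeg} of Assumption \ref{ass:F} is in fact equivalent to the conclusion of Lemma \ref{lem:step}. Suppose that $\sum_ic_i\,(S_i(r)+r)$ is constant on $[a,b]\subset(f_-,f_+)$ and that $\phi\in C_c^\infty(a,b)$ satisfies \eqref{eq:step}. Then each $L_i(\phi)$ equals $1$, and \eqref{eq:Li} gives $\sum_ic_i=\sum_ic_i\,L_i(\phi)=0$. Our proof therefore does not settle the question, raised in \cite{PS}, of whether the condition can be dropped. Some degenerate functions $F$ are treated in \cite{Sk}. For a related nonlocal gradient flow, Park and Pego \cite{PP} showed that convergence as $t\to\infty$ can fail in the absence of nondegeneracy.

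\end{document}
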